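\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\rk}{\operatorname{rk}}

\title{A sequence is max-plus linear if and only if\\ its Hankel matrix has finite factor rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kronecker's theorem over the max-plus semiring: a sequence has a finite dimensional realization if and only if its Hankel matrix has finite factor rank. The largest minimal dimension of a sequence of rank at most $r$ is $2^{\Theta(r)}$, and the largest ultimate period is exactly $\binom{r}{\lfloor r/2\rfloor}$. These results come from a structure theorem: a sequence of rank $r$ differs in at most $2^{O(r)}$ terms from a merge of convex piecewise affine sequences. We also show that the minimal dimension of a series in any finite number of noncommuting letters is exactly the supremum of the ranks of its Hankel tensors. With two letters, no single Hankel tensor characterizes realizability.
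\end{abstract}

\section{Introduction and Statement of Results}

Let $\Gamma$ be an additive subgroup of $\R$, and let $K$ be the semiring $\Gamma\cup\{-\infty\}$, with $\max$ as addition and $+$ as multiplication. The main cases are $\Z_{\max}$, $\mathbb{Q}_{\max}$ and $\rmax$. A sequence $S_0,S_1,\ldots$ in $K$ is \emph{linear} if $S_n=cA^nb$ for all $n\in\N=\{0,1,\ldots\}$, for some $c\in K^{1\times N}$, $A\in K^{N\times N}$ and $b\in K^{N\times1}$. The triple $(c,A,b)$ is then a \emph{realization} of dimension $N$, and $\dim_KS$ denotes the least possible $N$. Products of matrices are always max-plus products. For scalars we use the ordinary notation.

Over a field, realization theory rests on Kronecker's theorem: a sequence is linear if and only if its Hankel matrix $(S_{i+j})_{i,j\in\N}$ has finite rank, and this rank is the minimal dimension (see~\cite{BR}). The search for a max-plus realization theory goes back to the first works on discrete event systems, see~\cite{BCOQ,OD}. Blondel, Gaubert and Portier~\cite{BGP} proved that the minimal dimension can be computed from a given realization. Here we address the question underlying the classical theory: \emph{does the rank of the Hankel matrix tell whether a realization exists, and how large it must be?}

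The \emph{factor rank} of a finite matrix $H$ over $\rmax$, also called its Schein or Barvinok rank, is the least $r$ such that
\begin{equation}\label{e-rank}
H_{ij}=\max_{1\le t\le r}\bigl(u_t(i)+v_t(j)\bigr)
\end{equation}
for some vectors $u_t,v_t$ over $\rmax$. We call it simply the \emph{rank}. The rank of an infinite matrix is the supremum of the ranks of its finite submatrices, and $\rk S$ is the rank of the Hankel matrix of $S$. The identity $S_{i+j}=(cA^i)(A^jb)$ gives the well known bound $\rk S\le\dim_KS$. Our main result is a converse. Set
\[
\beta(r)=\binom{r}{\lfloor r/2\rfloor}.
\]

\begin{theorem}[Max-plus Kronecker theorem]\label{th-1}
A sequence $S$ of elements of $K$ is linear if and only if $\rk S$ is finite. There is an absolute constant $C$ such that
\[
\rk S\le\dim_KS\le 2^{C\rk S}.
\]
For every $r\ge2$, some sequence of rank at most $r$ has $\dim_KS\ge\beta(r)/2$.
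\end{theorem}

Since $\beta(r)\ge2^r/(r+1)$, the upper bound is optimal up to the value of $C$. It does not depend on the size of the terms of $S$, nor on the length of its transient, which is unbounded already in rank two.

The classical proof is of no help here. Over a field, the rows of the Hankel matrix span a finite dimensional space on which the shift acts. A factorization~\eqref{e-rank} only places the rows inside a finitely generated semimodule. The shift need not preserve this semimodule, and the subsemimodule spanned by the rows need not be finitely generated. In fact, the first assertion of Theorem~\ref{th-1} becomes false if the factor rank is replaced by the determinantal rank or by the row rank. It is also false over the nonnegative reals, and for max-plus series in two letters (Section~\ref{s-ex}).

We deduce Theorem~\ref{th-1} from a description of the sequences of given rank. By convention, the maximum of an empty family is $-\infty$.

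\begin{theorem}[Structure theorem]\label{th-2}
Let $S$ be a sequence in $\rmax$ with $\rk S\le r$, where $r\ge1$. There are a positive integer $Q\le\beta(r)$ and functions $E_0,\ldots,E_{Q-1}$, each a maximum of at most $3r$ affine functions, such that
\[
S_n=E_{n\bmod Q}(n)
\]
for all but at most $18r^32^{8r}$ values of $n$. The bound $\beta(r)$ is optimal for every $r$.
\end{theorem}

The proof has three steps. First, along every arithmetic progression, $S$ lies under a few lines, the \emph{roofs}, which it touches with bounded gaps. Second, the roofs of the residue classes modulo $m$ can be encoded in a circulant matrix of rank at most $r$. By Sperner's theorem they repeat with period at most $\beta(r)$. Third, if $S$ falls below a roof away from its ends, a finer modulus reveals a longer period. So $S$ follows its roofs once the period is as long as possible.

The gap between rank and dimension can be closed by cutting the argument into more than two parts, and this works for any finite alphabet $\Sigma$. A realization of a series $S:\Sigma^*\to\rmax$ is a triple $(c,(A_a)_{a\in\Sigma},b)$ such that $S(a_1\cdots a_n)=cA_{a_1}\cdots A_{a_n}b$ for all words. For $k\ge2$, let $\rk_kS$ be the least $N$ such that, for every finite $F\subset\Sigma^*$, one can write
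\begin{equation}\label{e-tensor}
S(w_1\cdots w_k)=M_1(w_1)\cdots M_k(w_k)\qquad(w_1,\ldots,w_k\in F).
\end{equation}
Here the $M_t$ are arbitrary maps from $F$ to matrices over $\rmax$, of respective sizes $1\times N$, $N\times N,\ldots,N\times N$, $N\times1$. Thus $\rk_kS$ is the max-plus tensor-train rank of the Hankel tensor of order $k$, and $\rk_2S$ is the rank of the Hankel matrix.

\begin{theorem}\label{th-3}
For every series $S:\Sigma^*\to\rmax$, we have
\[
\dim_{\rmax}S=\sup_{k\ge2}\rk_kS,
\]
where both sides may be infinite. If $\Sigma$ has at least two letters, then for every $k$ some series with $\rk_kS<\infty$ has no realization.
\end{theorem}

Section~\ref{s-tools} establishes the basic properties of Hankel matrices of finite rank, and Section~\ref{s-proof} proves the upper bounds of Theorems~\ref{th-1} and~\ref{th-2}. The lower bounds and the last assertion of Theorem~\ref{th-3} are proved in Section~\ref{s-ex}, and the formula of Theorem~\ref{th-3} in Section~\ref{s-tensor}.

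We end this introduction with the closest earlier work. By a theorem of Fliess~\cite{Fliess}, valid over any semiring, a series is linear if and only if the rows of its Hankel matrix lie in a finitely generated semimodule \emph{which is stable under the shifts}. Theorem~\ref{th-1} shows that stability can be dropped for max-plus sequences. Gaubert~\cite[Chap.~6]{G} bounded the minimal dimension from below and from above by different ranks of the Hankel matrix; see~\cite{AGG} for a comparison of the max-plus ranks. Gaubert, Butkovi\v c and Cuninghame-Green~\cite{GBC} used the determinantal lower bound to solve the minimal realization problem for convex sequences. The description of linear sequences as merges of ultimately affine sequences is classical (see~\cite[Th.~3]{BGP} and the references there, and~\cite{AJ} for recent work on representations of these sequences). Its proof starts from a realization or a rational expression, which is what we have to construct. For Boolean sequences, the upper bound of Theorem~\ref{th-1} is immediate, since a Boolean matrix of rank $r$ has at most $2^r$ distinct rows. To our knowledge, it was not known for general max-plus sequences that finite factor rank implies linearity, nor that the minimal dimension is bounded by any function of this rank.

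We borrow three ideas. Colouring the entries of a matrix is a standard way to bound its factor rank, see for instance~\cite{CC}. Lemma~\ref{l-ineq}(b) uses the classical argument for the chromatic number of shift graphs. Lemma~\ref{l-sperner} adapts the antichain argument by which Lemmens and Scheutzow~\cite{LS} bounded the periods of order preserving sup-norm nonexpansive maps.

\section{Hankel Matrices of Finite Rank}\label{s-tools}

Fix $r\ge1$. Throughout this section, $s$ is a sequence in $\rmax$ with $\rk s\le r$. Intervals are intervals of $\N$, possibly infinite, unless stated otherwise. A \emph{run} is an interval with exactly $r$ points. Affine functions are real valued.

\begin{lemma}\label{l-exch}
If $H$ has rank at most $r$, any finite set of positions of $H$ can be coloured with $r$ colours so that
\begin{equation}\label{e-exch}
H_{ij}+H_{i'j'}\le H_{ij'}+H_{i'j}
\end{equation}
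whenever $(i,j)$ and $(i',j')$ have the same colour.
\end{lemma}
\begin{proof}
Factor a finite submatrix containing the positions, and colour $(i,j)$ by an index $t$ attaining the maximum in~\eqref{e-rank}. The left side of~\eqref{e-exch} is then $(u_t(i)+v_t(j'))+(u_t(i')+v_t(j))$.
\end{proof}

This gives an upper and a lower bound on a term of $s$.

\begin{lemma}\label{l-ineq}
Let $p$ be a positive integer.
\begin{itemize}
\item[(a)] If $n\ge rp$, then $2s_n\le s_{n-tp}+s_{n+tp}$ for some $t\in\{1,\ldots,r\}$.
\item[(b)] If $n\ge2^rp$ and $e\in\{p,-p\}$, there are integers $a,b\ge1$ with $a+b\le2^r$ such that
$s_{n+ae}+s_{n+be}\le s_{n+(a+b)e}+s_n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Two of the positions $(xp,n-xp)$, $0\le x\le r$, have the same colour. Apply~\eqref{e-exch}.

(b) For $0\le x,y\le2^r$, put $(i_x,j_y)=(n-xp,yp)$ if $e=p$, and $(i_x,j_y)=(xp,n-yp)$ if $e=-p$. Then $i_x+j_y=n+(y-x)e$. Let $C_y$ be the set of colours of the positions $(i_x,j_y)$ with $x<y$. There are $2^r+1$ values of $y$, so $C_y=C_z$ for some $y<z$. Hence $(i_y,j_z)$ has the same colour as some $(i_x,j_y)$ with $x<y$. Apply~\eqref{e-exch}, and take $a=y-x$ and $b=z-y$.
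\end{proof}

By (a), if $s_n$ is finite and $n\ge r$, there are finite terms within distance $r$ on both sides of $n$. Iterating, we obtain:
\begin{equation}\label{e-supp}
\text{either $s_n=-\infty$ for all $n\ge r$, or $s$ has a finite term in every run.}
\end{equation}

We next derive a maximum principle. A \emph{contact} of a function $\Lambda$ is a point $n$ such that $s_n=\Lambda(n)$.

\begin{lemma}\label{l-max}
Let $\Lambda$ be affine, let $s\le\Lambda$ on an interval $J$, and let $n\in J$ be a contact.
\begin{itemize}
\item[(a)] If $[n-r,n+r]\subset J$, every run in $J$ contains a contact.
\item[(b)] If $[n-r,n]\subset J$, every run of $\N$ to the right of $n$ contains a point where $s\ge\Lambda$. If $[n,n+r]\subset J$, the same holds to the left of $n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{l-ineq}(a), both $n-t$ and $n+t$ are contacts for some $1\le t\le r$. Repeat this in each direction, as long as the current contact is outside the first and the last run of $J$.

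(b) Suppose that $s<\Lambda$ on a run $R$ to the right of $n$. For small $\epsilon>0$, the function $f(x)=s_x-\Lambda(x)+\epsilon(x-n)$ is negative on $[n-r,n-1]$ and on $R$, while $f(n)=0$. Let $m$ be its leftmost maximizer on $[n-r,\max R]$. Then $n\le m<\min R$. So $f(m-t)<f(m)$ and $f(m+t)\le f(m)$ for $1\le t\le r$, which contradicts Lemma~\ref{l-ineq}(a). The other case is symmetric.
\end{proof}

A \emph{roof} of $s$ on an interval $J$ is a function $\Lambda$, affine or identically $-\infty$, such that $s\le\Lambda$ on $J$ and every run in $J$ contains a contact. The next lemma is the first step of the proof of Theorem~\ref{th-2}.

\begin{lemma}\label{l-roof}
There are a partition of $\N$ into at most $3r$ intervals, and a maximum $E$ of at most $3r$ affine functions, with the following property. On each interval of the partition with more than $4r+2$ points, $s$ has a roof. This roof agrees with $E$ on the interval, except perhaps at its first $r$ and last $r$ points.
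\end{lemma}
\begin{proof}
In the first case of~\eqref{e-supp}, take the intervals $[0,r-1]$ and $[r,\infty)$, and $E=-\infty$. Assume the second case. Put $\ell=2r+1$ and divide $\N$ into the blocks $B_t=[t\ell,(t+1)\ell-1]$. Each block has finite terms on both sides of its midpoint. Take an edge, over this midpoint, of the upper convex hull of the finite points $(n,s_n)$, $n\in B_t$. It defines an affine function $\Lambda_t$ with $s\le\Lambda_t$ on $B_t$. There is a contact in $B_t$ at or before the midpoint, and one at or after it. By Lemma~\ref{l-max}(b),
\begin{equation}\label{e-out}
\text{every run disjoint from $B_t$ contains a point where $s\ge\Lambda_t$.}
\end{equation}

Let $\sigma_t$ be the slope of $\Lambda_t$, and let $t<u$. By~\eqref{e-out}, the function $\Lambda_u-\Lambda_t$ is nonpositive somewhere in the last run of $B_t$, and nonnegative somewhere in the first run of $B_u$. Therefore $\Lambda_t=\Lambda_u$ or $\sigma_t<\sigma_u$. Moreover,
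\begin{equation}\label{e-order}
\begin{aligned}
&\Lambda_u\le\Lambda_t\quad\text{to the left of the last run of $B_t$,}\\
&\Lambda_u\ge\Lambda_t\quad\text{to the right of the first run of $B_u$.}
\end{aligned}
\end{equation}
In particular, on $B_t$ the supremum of the $\Lambda_u$ with $u\ne t$ is $\max(\Lambda_{t-1},\Lambda_{t+1})$, or $\Lambda_1$ if $t=0$. On at least one of the first and the last run of $B_t$, this supremum is a single one of these functions. By~\eqref{e-out}, there is thus a point $n_t\in B_t$ such that
\begin{equation}\label{e-nt}
s_{n_t}\ge\Lambda_u(n_t)\qquad\text{for all }u\ne t.
\end{equation}

Call $t$ a \emph{change} if $\Lambda_t\ne\Lambda_{t+1}$. We claim that there are fewer than $3r$ changes. Otherwise, choose $t_0<\cdots<t_r$ with at least three changes in each $[t_m,t_{m+1}-1]$. Two of the positions $(m\ell,n_{t_m}-m\ell)$, $0\le m\le r$, have the same colour, say those of indices $m<m'$. Put
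\[
e=m'-m,\quad d=e\ell,\quad n=n_{t_m},\quad n'=n_{t_{m'}},\quad u=t_m+e,\quad u'=t_{m'}-e.
\]
By~\eqref{e-exch}, $s_n+s_{n'}\le s_{n+d}+s_{n'-d}$. On the other hand, $n+d\in B_u$ and $n'-d\in B_{u'}$, so~\eqref{e-nt} gives
\[
s_{n+d}\le\Lambda_u(n+d)\le s_n+\sigma_ud,\qquad
s_{n'-d}\le\Lambda_{u'}(n'-d)\le s_{n'}-\sigma_{u'}d.
\]
As $s_n$ and $s_{n'}$ are finite, it follows that $\sigma_{u'}\le\sigma_u$. But $[u,u'-1]$ contains at least $3e-2e\ge1$ changes, so $\sigma_u<\sigma_{u'}$. This proves the claim.

Group together the consecutive blocks having the same $\Lambda_t$. This gives at most $3r$ intervals. An interval with more than $4r+2$ points has at least three blocks. Lemma~\ref{l-max}(a), applied to a contact in its second block, shows that the common $\Lambda_t$ is a roof on it. By~\eqref{e-order}, the function $E=\max_t\Lambda_t$ has the required property.
\end{proof}

A term lying strictly below a roof cannot be isolated.

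\begin{lemma}\label{l-hole}
Let $\Lambda$ be affine and $n\ge2^r$. Suppose that $s\le\Lambda$ on $[n-2^r,n+(r+1)2^r]$ and that $s_n<\Lambda(n)$. Then, for some $1\le q\le2^r$, none of $n,n+q,\ldots,n+(r-1)q$ is a contact.
\end{lemma}
\begin{proof}
Consider the matrix $s_{i+j}-\Lambda(i+j)$, for $0\le i\le2^r$ and $n-2^r\le j\le n+r2^r$. It is nonpositive, and it has a factorization~\eqref{e-rank} because $\Lambda$ is affine. The set where $u_t(i)+v_t(j)=0$ is either empty or the product of the sets of maximizers of $u_t$ and $v_t$. So the zero set of the matrix is a union of $r$ rectangles, and its rows have at most $2^r$ distinct zero sets. Let $i<i'$ be two rows with the same zero set, and put $q=i'-i$. For $n\le m\le n+r2^r$, the column $m-i$ shows that $m$ is a contact if and only if $m+q$ is.
\end{proof}

Our last tool concerns periodic sequences.

\begin{lemma}\label{l-sperner}
Let $(T_w)$ be a finite family of maps $\Z/m\Z\to\rmax$. Suppose that the matrix with rows $a$, columns $(w,b)$ and entries $T_w(a+b)$ has rank at most $r$. Then the least common period of the $T_w$ is at most $\beta(r)$.
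\end{lemma}
\begin{proof}
Passing to a submatrix, we may assume that the least common period is $m$, and that $m>1$. Colour the matrix by Lemma~\ref{l-exch}. Then replace $-\infty$, in all the $T_w$, by a real number smaller than all their finite values. The period is unchanged, and~\eqref{e-exch} still holds for two positions of the same colour whose entries were originally finite.

For $p\ne0$ in $\Z/m\Z$, let $D_p=\max_{w,x}(T_w(x+p)-T_w(x))$. These differences add up to zero and are not all zero, so $D_p>0$. An \emph{ascent} consists of $w$, $x$ and a list of nonzero steps $p_1,\ldots,p_k$ such that
\[
T_w(x+p_1+\cdots+p_k)-T_w(x)=D_{p_1}+\cdots+D_{p_k}.
\]
In whatever order the steps are taken, each step $p_l$ must gain exactly $D_{p_l}$. The number of steps of an ascent is bounded, since the $D_p$ are positive.

For each $p\ne0$, choose an ascent with the largest number of steps among those containing the step $p$. Let $w_p$ be its index and $e_p$ its endpoint. Taking the step $p$ last, and using maximality, we get
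\begin{equation}\label{e-asc}
T_{w_p}(e_p)-T_{w_p}(e_p-p)=D_p,\qquad
T_{w_p}(e_p+q)-T_{w_p}(e_p)<D_q
\end{equation}
for all $q\ne0$. The first relation shows that $T_{w_p}(e_p)$ was originally finite.

Let $C_a$ be the set of colours of the positions $(a,(w_p,e_p-a))$, $p\ne0$. Suppose that $C_{a'}\subset C_a$ with $q=a'-a\ne0$. Then $(a',(w_q,e_q-a'))$ has the colour of some $(a,(w_p,e_p-a))$, and~\eqref{e-exch} reads
\[
T_{w_p}(e_p)+T_{w_q}(e_q)\le T_{w_p}(e_p+q)+T_{w_q}(e_q-q).
\]
This contradicts~\eqref{e-asc}. Hence the $m$ sets $C_a$ form an antichain of subsets of $\{1,\ldots,r\}$, and $m\le\beta(r)$ by Sperner's theorem.
\end{proof}

\section{Proof of Theorems~\ref{th-1} and~\ref{th-2}}\label{s-proof}

Let $\rk S\le r$, with $r\ge1$. For $0\le c<m$, let $S^{(c,m)}$ be the undersampled sequence $k\mapsto S_{c+km}$. Its Hankel matrix is a submatrix of that of $S$, so Section~\ref{s-tools} applies to it.

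\subsection{The structure theorem}

Put $P=4^r$ and $L=6r^2P^2$. Apply Lemma~\ref{l-roof} to every $S^{(c,m)}$ with $m\le P$. Whenever $k\ge1$ begins an interval of the resulting partition, cut $\N$ just before $c+km$. Altogether, this divides $\N$ into at most $3rP^2$ intervals. Call such an interval \emph{long} if it has at least $L$ points.

Let $J$ be long and $m\le P$. Each residue class $c$ modulo $m$ has more than $4r+2$ points in $J$, and they come from a single interval of the partition of $S^{(c,m)}$. Let $\Lambda_{J,m,c}$ be the corresponding roof, written as a function of $n=c+km$. Thus $S\le\Lambda_{J,m,c}$ on the points of $J$ in the class $c$, with equality at one of any $r$ consecutive such points. From now on, the contacts of this roof are the points of $J$ in the class $c$ where equality holds. We extend the notation $m$-periodically to $c\in\Z$, and define the \emph{pattern}
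\[
\pi_m:\ c\longmapsto(\Lambda_{J,m,c})_{J\text{ long}}.
\]

\begin{lemma}\label{l-freeze}
For every $m\le P$, the least period of $\pi_m$ is at most $\beta(r)$.
\end{lemma}
\begin{proof}
We encode each roof by a single scalar, without increasing the rank. Let $\lambda_1<\cdots<\lambda_g$ be the slopes of the affine roofs occurring in $\pi_m$. Then $g\le3rm$, and we may assume $g\ge1$. Divide $X=[0,grm-1]$ into consecutive intervals $X_1,\ldots,X_g$ of $rm$ points. Choose reals $\gamma_l$ such that, for $x\in X_l$, the maximum
\[
\phi(x)=\max_{1\le h\le g}(\lambda_hx-\gamma_h)
\]
is attained only at $h=l$. For this, it suffices to place the breakpoints of $\phi$ between consecutive intervals $X_l$. Let $y_J=\min J$, and put
\[
T_J(c)=\Lambda_{J,m,c}(y_J)+2\gamma_l\qquad\text{if $\Lambda_{J,m,c}$ has slope $\lambda_l$,}
\]
with $T_J(c)=-\infty$ if the roof is $-\infty$. The condition on the $\gamma_l$ is open. By avoiding finitely many hyperplanes, we can therefore ensure that $T_J(c)=T_J(c')$ only if $\Lambda_{J,m,c}=\Lambda_{J,m,c'}$. The periods of $\pi_m$ are then the common periods of the $T_J$.

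We claim that
\begin{equation}\label{e-freeze}
T_J(a+b)=\max_{\substack{x,y\in X\\ x\equiv a,\ y_J+y\equiv b}}\bigl(S_{x+y_J+y}-\phi(x)-\phi(y)\bigr),
\end{equation}
where the congruences are modulo $m$. Since $2grm\le L$, all the indices $x+y_J+y$ lie in $J$. If the roof $\Lambda=\Lambda_{J,m,a+b}$ is $-\infty$, so are both sides. If it has slope $\lambda_l$, each term on the right is at most
\[
\Lambda(y_J)+(\lambda_lx-\phi(x))+(\lambda_ly-\phi(y))\le\Lambda(y_J)+2\gamma_l.
\]
To obtain equality, fix $x\in X_l$ with $x\equiv a$, and let $y$ take its $r$ admissible values in $X_l$. The indices $x+y_J+y$ are then $r$ consecutive points of the class $a+b$, and one of them is a contact. This proves~\eqref{e-freeze}.

By~\eqref{e-freeze}, the matrix with rows $a$, columns $(J,b)$ and entries $T_J(a+b)$ is a max-plus product $UHV$, where $H$ is a finite submatrix of the Hankel matrix of $S$. So it has rank at most $r$, and Lemma~\ref{l-sperner} applies.
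\end{proof}

We next compare the patterns of different moduli. Let $J^\circ$ be the long interval $J$ without its first $rP$ points and, if it is finite, its last $rP$ points.

\begin{lemma}\label{l-refine}
Let $m$ divide $m'\le P$. Then $\Lambda_{J,m,c}$ is one of the roofs $\Lambda_{J,m',c'}$ with $c'\equiv c\pmod m$, and it is the greatest of them on $J^\circ$. Consequently, every period of $\pi_{m'}$ is a period of $\pi_m$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda_{J,m,c}$. If $\Lambda=-\infty$, all these roofs are $-\infty$. Otherwise, each of them, say $\Lambda'$, satisfies $\Lambda'\le\Lambda$ at its own contacts. There are such contacts on both sides of any point of $J^\circ$, so $\Lambda'\le\Lambda$ on $J^\circ$.

Now take a contact $n$ of $\Lambda$ in $J^\circ$ which is not an endpoint of $J^\circ$, and let $\Lambda'=\Lambda_{J,m',n}$. Then $\Lambda'(n)\ge S_n=\Lambda(n)$. The affine function $\Lambda-\Lambda'$ is nonnegative on $J^\circ$ and vanishes at $n$, so it is zero.

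Thus $\pi_m(c)$ is determined by the set of values of $\pi_{m'}$ on $c+m\Z$. This gives the last assertion.
\end{proof}

We can now prove Theorem~\ref{th-2}, apart from its optimality assertion. Let $Q$ be the largest integer in $[1,P]$ such that $\pi_Q$ has least period $Q$. It exists because $1$ has this property. By Lemma~\ref{l-freeze}, $Q\le\beta(r)\le2^r$. We claim that
\begin{equation}\label{e-claim}
S_n=\Lambda_{J,Q,n}(n)
\end{equation}
whenever $J$ is long and $[n-(r+1)P,n+(r+1)P]\subset J$.

Suppose instead that $S_n<\Lambda(n)$, where $\Lambda=\Lambda_{J,Q,n}$. Apply Lemma~\ref{l-hole} to $S^{(n\bmod Q,Q)}$. It gives a multiple $m=qQ\le P$ of $Q$ such that $S<\Lambda$ at $n,n+m,\ldots,n+(r-1)m$. Hence $\Lambda_{J,m,n}\ne\Lambda$. By Lemma~\ref{l-refine}, $\Lambda_{J,m,c'}=\Lambda$ for some $c'\equiv n\pmod Q$. So $Q$ is not a period of $\pi_m$.

Let $Q'$ be the least period of $\pi_m$. It divides $m$. By Lemma~\ref{l-refine} it is a period of $\pi_Q$, hence a multiple of $Q$, and so $Q'>Q$. Since $\pi_m$ is constant on each class modulo $Q'$, Lemma~\ref{l-refine} also gives $\pi_{Q'}=\pi_m$. Thus $\pi_{Q'}$ has least period $Q'$, against the choice of $Q$. This proves~\eqref{e-claim}.

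Let $E_c$ be the function which Lemma~\ref{l-roof} attaches to $S^{(c,Q)}$, written in the variable $n$. At the points covered by~\eqref{e-claim}, the roof agrees with $E_{n\bmod Q}$. Each of the at most $3rP^2$ intervals contains at most $L$ other points. The number of exceptions is therefore at most $3rP^2L=18r^32^{8r}$.\qed

\subsection{Construction of a realization}

We now prove the upper bound of Theorem~\ref{th-1}. A sequence of rank $0$ is identically $-\infty$ and has dimension $0$. So we keep the assumption $r\ge1$, and let $S$ have its terms in $K$. The exceptions in Theorem~\ref{th-2} are few, but they may occur arbitrarily late. We must show that they can still be produced by short circuits.

A \emph{ray} of origin $k_0$ and step $d\ge1$ is a sequence equal to $u+jq$ at $k_0+jd$, for $j\in\N$, and to $-\infty$ elsewhere, where $u,q\in\Gamma$. It has a realization of dimension $k_0+d$, whose graph is a path with $k_0$ arcs followed by a circuit with $d$ arcs. Put
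\[
\nu=18r^32^{8r},\quad \kappa=2^r(2^r\nu+1),\quad
\nu'=\nu+6r\kappa,\quad \kappa'=r(2r\nu'+1).
\]

\begin{lemma}\label{l-rays}
Let $s=S^{(c,Q)}$, with $Q$ as in Theorem~\ref{th-2}. On $[\kappa',\infty)$, the sequence $s$ is the maximum of at most $3r+\nu'$ rays, with origins in $[\kappa',2\kappa'-1]$ and steps at most $\kappa'$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th-2}, $s_k=E(k)$ outside a set $Z$ of at most $\nu$ points, where $E$ is a maximum of at most $3r$ affine functions. If $E=-\infty$, then $s_k=-\infty$ for $k\ge r$ by~\eqref{e-supp}, and no ray is needed.

Otherwise, call one of these affine functions \emph{principal} if it equals $E$ on some real interval $[x,x+2\kappa]$ with $x\ge0$. The function which equals $E$ near $+\infty$ is principal. Let $F$ be the maximum of the principal functions. Any other of the affine functions equals $E$ at no more than $2\kappa$ points of $\N$. So $s=F$ outside a set $Z'$ of at most $\nu'$ points.

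We first show that
\begin{equation}\label{e-lower}
s_k\ge F(k)\qquad\text{for all }k\ge\kappa.
\end{equation}
Let $\Lambda$ be principal, with slope $\lambda$, and let $x$ be as above. Suppose that $k\ge x+\kappa$. Choose $1\le p\le2^r\nu+1$ such that $k-ap\notin Z$ for $1\le a\le2^r$. This is possible because a value of $a$ and a point of $Z$ together exclude at most one $p$. All these points $k-ap$ are at least $x$, and the slopes of $E$ to the right of $x$ are at least $\lambda$. By Lemma~\ref{l-ineq}(b), for suitable $a,b$,
\[
s_k\ge E(k-ap)+\bigl(E(k-bp)-E(k-(a+b)p)\bigr)\ge\Lambda(k-ap)+\lambda ap=\Lambda(k).
\]
If $\kappa\le k<x+\kappa$, choose $p$ in the same way so that the points $k+ap$ avoid $Z$. They are at most $x+2\kappa$, and the slopes of $E$ to the left of $x+2\kappa$ are at most $\lambda$. Lemma~\ref{l-ineq}(b) now gives
\[
s_k\ge E(k+ap)-\bigl(E(k+(a+b)p)-E(k+bp)\bigr)\ge\Lambda(k+ap)-\lambda ap=\Lambda(k).
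\]
This proves~\eqref{e-lower}.

Since $\kappa>\nu$, each principal function agrees with $s$ at two consecutive integers, so it maps $\N$ into $\Gamma$. Its restriction to $[\kappa',\infty)$ is a ray of step $1$, which lies below $s$ by~\eqref{e-lower}.

It remains to cover the at most $\nu'$ points $k\ge\kappa'$ where $s_k>F(k)$. For such a point, choose $1\le p\le2r\nu'+1$ such that $k\pm tp\notin Z'$ for $1\le t\le r$. Lemma~\ref{l-ineq}(a) gives $d=tp\le\kappa'$ with
\[
2s_k\le F(k-d)+F(k+d).
\]
Let $\Lambda$ be the affine function which agrees with $s$ at $k$ and $k+d$. The concave function $\Lambda-F$ is positive at $k$ and nonpositive at $k\pm d$. It is therefore nonpositive at all points of $k+d\Z$ other than $k$. By~\eqref{e-lower}, the restriction of $\Lambda$ to $(k+d\Z)\cap[\kappa',\infty)$ is a ray lying below $s$ and equal to $s$ at $k$.
\end{proof}

In the variable $n=c+kQ$, these rays have origins less than $2\kappa'Q$ and steps at most $\kappa'Q$. The first $\kappa'Q$ terms of $S$ are realized by a path with $\kappa'Q$ nodes. Taking the block diagonal sum of all these realizations, we obtain
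\[
\dim_KS\le\kappa'Q+3\kappa'Q^2(3r+\nu')=O(r^{10}2^{22r}).
\]
This is the upper bound of Theorem~\ref{th-1}.\qed

\section{Examples}\label{s-ex}

\subsection{First example: the bounds are sharp}

Let $Q\le\beta(r)$. Put $S_n=-\infty$ if $Q$ divides $n$, and $S_n=0$ otherwise. We use the factorization of de Caen, Gregory and Pullman~\cite{CGP}. Choose distinct subsets $C_a$ of $\{1,\ldots,r\}$ with $\lfloor r/2\rfloor$ elements, indexed by $a\in\Z/Q\Z$. Let $u_t(i)=0$ if $t\in C_i$, let $v_t(j)=0$ if $t\notin C_{-j}$, and let the other entries be $-\infty$. The maximum in~\eqref{e-rank} is $0$ exactly when $C_i\not\subset C_{-j}$, that is, when $Q$ does not divide $i+j$. So $\rk S\le r$. Taking $Q=\beta(r)$ shows that the bound on the period in Theorem~\ref{th-2} is optimal.

For $r\ge2$, Bertrand's postulate gives a prime $Q$ with $\beta(r)/2\le Q\le\beta(r)$. Suppose that $S$ has a realization of dimension less than $Q$. A path of finite weight contributing to $S_{Q+1}$ contains a circuit of some length $\ell<Q$. Repeating this circuit shows that $S_{Q+1+j\ell}$ is finite for every $j\ge0$. But one of these indices is divisible by $Q$. Hence $\dim_KS\ge Q$, which completes the proof of Theorem~\ref{th-1}.

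\subsection{Second example: other notions of rank}

The following observations explain the choice of the factor rank. We claim no novelty for them; compare~\cite[Chap.~6]{G}.

The \emph{row rank} is the least number of generators of the semimodule spanned by the rows. The sequence equal to $0$ for even $n$ and to $n$ for odd $n$ is linear. The difference of the first two entries of a row of its Hankel matrix is unbounded, whereas it is bounded on the finite vectors spanned by finitely many rows. So the row rank is infinite.

The \emph{determinantal rank} is the largest size of a square submatrix in which the best even and the best odd permutation have different weights. Let $S_n=-1$ if $n$ is a power of $2$, and $S_n=0$ otherwise. This sequence takes two values and is not ultimately periodic, so it is not linear. Its Hankel matrix has no $2\times2$ submatrix filled with $-1$. Counting pairs of rows shows that an $m\times m$ submatrix $H$ with $m\ge8$ has fewer than $m(m-1)/2$ entries $-1$. Given an optimal permutation $\sigma$, there are therefore $x\ne y$ with $H_{x,\sigma(y)}=H_{y,\sigma(x)}=0$. Exchanging $\sigma(x)$ and $\sigma(y)$ gives an optimal permutation of the other parity. So the determinantal rank is at most $7$.

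Finally, consider $2+\cos n\theta$ over the nonnegative reals, with $\theta/\pi$ irrational. The addition formula and the identity $2(1+xy)=(1+x)(1+y)+(1-x)(1-y)$ show that its Hankel matrix has nonnegative rank at most $4$. It has no nonnegative realization, because the poles of least modulus of a nonnegatively realizable series are that modulus times roots of unity (see~\cite{BR}).

\subsection{Counterexample with two letters}

Fix $k\ge2$, two letters $a,b$, and a sequence $(\epsilon_n)$ of zeros and ones which is not ultimately periodic. For $w=ba^{n_1}ba^{n_2}\cdots ba^{n_k}b$, put
\[
\chi(w)=0,\qquad D(w)=\max_{i,j}(n_i-n_j),\qquad S(w)=\max(D(w),\epsilon_{n_1}).
\]
Let all three series be $-\infty$ on the other words. The series $\chi$ has a deterministic realization, and $D$ is a maximum of $k^2$ series with deterministic realizations.

Let $\eta(w)$ be the maximum of $\epsilon_n$ over the factors $ba^nb$ of $w$. For every decomposition $w=w_1\cdots w_k$, we have
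\begin{equation}\label{e-cex}
S(w)=\max\Bigl(D(w),\ \max_{1\le t\le k}\bigl(\chi(w)+\eta(w_t)\bigr)\Bigr).
\end{equation}
This is clear if $\chi(w)=-\infty$. If the $n_i$ are not all equal, then $D(w)\ge1$ and both sides equal $D(w)$. If they all equal $n$, the $k-1$ cuts leave one of the $k$ factors $ba^nb$ intact, and both sides equal $\epsilon_n$. Each of the $k+1$ terms in~\eqref{e-cex} has a factorization~\eqref{e-tensor} of size independent of $F$. Their block diagonal sum shows that $\rk_kS<\infty$.

Suppose that $S$ has a realization. Then $\epsilon_n=S(b(a^nb)^k)$ is a finite maximum of sums of constants and entries of $A_a^n$. Linear sequences are closed under pointwise maximum and pointwise sum, by direct sum and tensor product of realizations. So $(\epsilon_n)$ is linear. Since it takes only the values $0$ and $1$, it is ultimately periodic by Theorem~\ref{th-2}, a contradiction. This proves the last assertion of Theorem~\ref{th-3}.

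\section{Hankel Tensors and the Minimal Dimension}\label{s-tensor}

We prove the formula of Theorem~\ref{th-3}. A realization of dimension $N$ gives factorizations~\eqref{e-tensor} of size $N$ for every $k$. Conversely, assume that $\rk_kS\le N$ for all $k$, and that $S$ is not identically $-\infty$. We place the factorizations in a compact set, and then use Ramsey's theorem to remove the dependence of $M_t$ on $t$.

\begin{lemma}\label{l-growth}
There is a real $\alpha$ such that $S(w)\le\alpha(|w|+1)$ for all $w\in\Sigma^*$.
\end{lemma}
\begin{proof}
Say that two positions of the matrix $(S(uv))$ \emph{conflict} if they violate~\eqref{e-exch}. By Lemma~\ref{l-exch}, a set of pairwise conflicting positions has at most $N$ elements. Take such a set $\{(u_t,v_t)\}$, maximal among those with finite entries. For every $(u,v)$ there is then a $t$ with
\[
S(uv)\le S(uv_t)+S(u_tv)-S(u_tv_t).
\]
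Let $\ell$ bound the lengths of the $u_t$ and $v_t$, and let $\delta\ge0$ bound the numbers $-S(u_tv_t)$. Put $g(n)=\max(0,\max_{|w|\le n+2\ell}S(w))$. Cutting a word in the middle gives $g(2n)\le2g(n)+\delta$. Hence $g(2^j)\le2^j(g(1)+\delta)$, and the lemma follows since $g$ is nondecreasing.
\end{proof}

Subtracting $\alpha(|w|+1)$ from $S(w)$ changes neither the ranks nor the dimension. So we may assume $S\le0$.

Write $1$ for the empty word. Take a factorization~\eqref{e-tensor} with $F=\Sigma\cup\{1\}$, and put $c=M_1(1)$ and $b=M_k(1)$. Define row vectors by $\phi^1=c$ and $\phi^t=\max_{a\in F}\phi^{t-1}M_t(a)$ for $2\le t\le k-1$. Replace
\[
c_i\ \text{by}\ c_i-\phi^1_i,\qquad
M_t(a)_{ij}\ \text{by}\ \phi^{t-1}_i+M_t(a)_{ij}-\phi^t_j,\qquad
b_i\ \text{by}\ \phi^{k-1}_i+b_i,
\]
where an expression involving an infinite entry of some $\phi^t$ is set to $-\infty$. The products $cM_2(w_2)\cdots M_{k-1}(w_{k-1})b$ are unchanged, since the $\phi^t$ are finite and cancel along every path of finite weight. All the new entries are nonpositive. For $b$, this holds because the original product $\phi^{k-1}b$ is a maximum of values of $S$.

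Let $\Omega$ be the set of triples $(c',(A_a)_{a\in\Sigma},b')$ of dimension $N$ with entries in $[-\infty,0]$. It is compact for the entrywise metric $|e^x-e^y|$, and max-plus products are continuous for this metric. For $1\le s<t\le k-1$, define $\theta_{st}=(c^s,(A_a^{st})_a,b^t)\in\Omega$ by
\begin{gather*}
c^s=cM_2(1)\cdots M_s(1),\qquad b^t=M_{t+1}(1)\cdots M_{k-1}(1)b,\\
A_a^{st}=M_{s+1}(a)M_{s+2}(1)\cdots M_t(1).
\end{gather*}
Inserting empty words does not change a word. Hence, for $j\ge0$ and $s_0<\cdots<s_j$,
\begin{equation}\label{e-blocks}
S(a_1\cdots a_j)=c^{s_0}A_{a_1}^{s_0s_1}\cdots A_{a_j}^{s_{j-1}s_j}b^{s_j}.
\end{equation}

Given $m\ge1$, partition $\Omega$ into finitely many sets of diameter at most $1/m$. If $k$ is large enough, Ramsey's theorem gives $s_{-1}<s_0<\cdots<s_m$ such that all the $\theta_{s_is_j}$, $i<j$, lie in the same set. Let $\theta^{(m)}$ be one of them. For every word of length at most $m$, each factor in~\eqref{e-blocks} is within $1/m$ of the corresponding component of $\theta^{(m)}$. By continuity, any accumulation point of the sequence $\theta^{(m)}$ is a realization of $S$ of dimension $N$.\qed

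\section{Conclusion}

Finite factor rank of the Hankel matrix characterizes max-plus linear sequences. This rank determines the minimal dimension up to an exponential, which cannot be avoided, and the Hankel tensors determine it exactly. These results are structural, and we do not derive an efficient minimization algorithm from them. We have not tried to optimize the constant $C$. The sharp bound on the period suggests asking whether $\dim_KS\le2^{(1+o(1))\rk S}$. We also leave open whether finite Hankel rank implies realizability for series in several commuting letters.

\end{document}
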